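# Weak and homotopy factorization systems as double categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Štěpán identified strict and orthogonal factorization systems with certain double categories, and Juran extended the orthogonal case to ∞-categories. We remove the hypothesis that factorizations are unique. For every 0 ≤ n ≤ ∞, we show that (n+1,1)-categories with two classes of maps and n-connected categories of factorizations embed fully faithfully into double Segal spaces, and we determine the image. In particular, arbitrary weak factorization systems on ordinary categories are equivalent to double categories satisfying five first-order axioms. The main tool is a formula for the mapping spaces of the ∞-category generated by a double category. It also gives a Deligne–Liu–Zheng gluing theorem whose only hypothesis concerns factorizations of single morphisms.

## 1. Introduction

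Let $E,M$ be classes of morphisms in a category $C$, each containing the identities and closed under composition. They determine a double category $\mathbb DC$ of commutative squares

$$\begin{array}{ccc} a&\xrightarrow{\ g\ }&b\\ {\scriptstyle u}\downarrow&&\downarrow{\scriptstyle v}\\ z&\xrightarrow{\ h\ }&d\end{array}\tag{1}$$

with vertical arrows $u,v\in E$ and horizontal arrows $g,h\in M$. We ask when $\mathbb DC$ determines $(C,E,M)$, and which double categories arise.

### Previous results

* Štěpán [St] proved that $\mathbb D$ is fully faithful on strict and on orthogonal factorization systems, and characterized both images. His inverse is Weber's category of corners [We], which computes the codescent object of a crossed double category.
* Juran [Ju] proved that $\mathbb D$ is fully faithful on orthogonal factorization systems on ∞-categories. The image consists of the double ∞-categories in which every pair $(g,v)$ extends uniquely to a square. This is the strongest such equivalence known to me; see [Ge] for a recent application.
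* Recovering $C$ from $\mathbb DC$ is also the subject of gluing theorems, which go back to Deligne [De]. Liu and Zheng [LZ, §4] recover $C$ when the categories of compactifications of simplices of *every dimension* are weakly contractible. They verify this under pullback and cancellation hypotheses. Fisher [Fi] rederives results of [LZ] model-independently and proves gluing for orthogonal factorization systems.

### Definitions

We do not assume that Segal spaces are complete. Strict categories are the discrete Segal spaces, and ∞-categories are the complete ones. Everything is small relative to some universe.

A *triple* $C=(C,E,M)$ is a Segal space with two unions of components $E,M\subseteq C_1$ that contain the identities and are closed under composition. Morphisms of triples preserve both classes. For a morphism $f$, let $C_f$ be the fibre over $f$ of the composition map $C^{\Delta^2}\to C^{\Delta^1}$. Let $\operatorname{Fact}(f)\subseteq C_f$ be full on the factorizations $(e,m)$ with $e\in E$ and $m\in M$. In a strict category, a morphism $(e,m)\to(e',m')$ is any $\theta$ with $\theta e=e'$ and $m'\theta=m$.

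**Definition.** For $0\le n\le\infty$, an *$n$-factorization system* is a triple with $n$-truncated mapping spaces in which every classifying space $|\operatorname{Fact}(f)|$ is $n$-connected.

Here 0-connected means nonempty and connected, ∞-connected means contractible, and ∞-truncated is no condition.

A *double Segal space* is a bisimplicial space $X_{p,q}$ that is Segal in each variable; $p$ is the vertical degree. Strict double categories are the discrete ones. For a triple, $(\mathbb DC)_{p,q}\subseteq\operatorname{Map}(\Delta^p\times\Delta^q,C)$ consists of the grids with columns in $E$ and rows in $M$.

Write $\Delta^{p,q}$ for the representables. Put $I^v=\Delta^{1,0}$, $I^h=\Delta^{0,1}$ and $\square=I^v\times I^h$. Let $\llcorner\subset\square$ be the union of the left and bottom sides, and $\urcorner\subset\square$ the union of the top and right sides. In (1), we call $(u,h)$ a *corner* and $(g,v)$ a *cocorner*. Using internal homs, define double Segal spaces

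$$\operatorname{Cnr}(a,d)=X^{\llcorner}\times_{X\times X}\{(a,d)\},\qquad \operatorname{Fill}(g,v)=X^{\square}\times_{X^{\urcorner}}\{(g,v)\}.$$

Let $\operatorname{Sq}(g,v;u,h)$ be the space of squares with boundary (1). We write $[g,v;u,h]$ for the statement that it is nonempty.

The Segal conditions describe the arrows of $\operatorname{Cnr}(a,d)$.

* A vertical arrow out of $(u,h)$ is a square $\beta\in\operatorname{Sq}(h,1;\theta,h')$. Its target is $(\theta u,h')$.
* A horizontal arrow into $(u,h)$ is a square $\gamma\in\operatorname{Sq}(1,u;u',\psi)$. Its source is $(u',h\psi)$.

The same squares give the arrows of $\operatorname{Fill}(g,v)$: one pastes $\beta$ below a filler, or $\gamma$ to its left.

### New results

**Theorem A.** For $0\le n\le\infty$, the functor $\mathbb D$ from $n$-factorization systems to double Segal spaces is fully faithful. Its essential image is defined by the following conditions.

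* **(A1)** Every $|\operatorname{Fill}(g,v)|$ is $n$-connected.
* **(A2)** Every $\operatorname{Sq}(g,v;u,h)$ is $(n-1)$-truncated.
* **(A3)** Pasting with any $\beta$ or $\gamma$ as above gives equivalences
$$\operatorname{Sq}(g,v;u,h)\to\operatorname{Sq}(g,v;\theta u,h'),\qquad \operatorname{Sq}(g,v;u,h)\to\operatorname{Sq}(g,v;u',h\psi).$$
* **(A4)** For each vertical $v$, the space of pairs $(u,\alpha)$ with $\alpha\in\operatorname{Sq}(1,v;u,1)$ is contractible. For each horizontal $g$, so is the space of pairs $(h,\alpha)$ with $\alpha\in\operatorname{Sq}(g,1;1,h)$.

Štěpán's two equivalences are restrictions of the case $n=0$. Up to transposition, Juran's is a restriction of the case $n=\infty$. In all three, every $\operatorname{Fact}(f)$ is equivalent to the terminal category.

**Theorem B.** (i) The functor $\mathbb D$ is an equivalence from the category of ordinary categories with a weak factorization system to the category of strict double categories satisfying the following axioms.

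* **(W1)** Squares are determined by their boundaries. Moreover, $[1,v;u,1]$ implies $u=v$, and $[g,1;1,h]$ implies $g=h$.
* **(W2)** Every cocorner extends to a square.
* **(W3)** $[h,1;\theta,h']$ and $[g,v;\theta u,h']$ together imply $[g,v;u,h]$. So do $[1,u;u',\psi]$ and $[g,v;u',h\psi]$.
* **(W4)** Any two objects $\alpha,\alpha'$ of $\operatorname{Fill}(g,v)$ are joined by a vertical arrow $\alpha\to\alpha''$ followed by a horizontal arrow $\alpha''\to\alpha'$. Given (W1), this says: if $[g,v;u,h]$ and $[g,v;u',h']$, then $[h,1;\theta,h'\psi]$ and $[1,u';\theta u,\psi]$ for some $\theta,\psi$.
* **(W5)** If $[1,1;e',mm']$, $[m,e';e'',m'']$ and $[1,e;e''e,m'm'']$, then $[1,v;e,m]$ for some $v$. If $[1,1;e'e,m']$, $[m',e;e'',m'']$ and $[m,1;e''e',mm'']$, then $[g,1;e,m]$ for some $g$.

(ii) Weak factorization systems on ∞-categories with all $|\operatorname{Fact}(f)|$ contractible are equivalent, via $\mathbb D$, to double Segal spaces with $X_{\bullet,0}$ complete that satisfy (A1) for $n=\infty$, (A3), (A4), (W4) and (W5). Contractibility is automatic if $C$ has pullbacks, or pushouts, or a functorial $(E,M)$-factorization. Without the contractibility hypothesis, $\mathbb D$ is not fully faithful.

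Let $\operatorname{Gr}$ be the colimit-preserving functor from bisimplicial spaces to ∞-categories with $\operatorname{Gr}\Delta^{p,q}=[p]\times[q]$. It is the homotopical version of the codescent object.

**Theorem C (gluing).** Let $(C,E,M)$ be a triple with $C$ an ∞-category. If $|\operatorname{Fact}(f)|$ is contractible for every morphism $f$, then $\operatorname{Gr}\mathbb DC\to C$ is an equivalence.

This needs no limits, no cancellation property and no condition on higher simplices. We do not treat the variants in [LZ] with further directions or cartesian squares.

**Theorem D (corner formula).** Let $-2\le n\le\infty$, and let $X$ be a double Segal space in which every $|\operatorname{Fill}(g,v)|$ is $n$-connected. Then composition of corners,
$$|\operatorname{Cnr}(a,b)|\longrightarrow\operatorname{Map}_{\operatorname{Gr}X}(a,b),$$
has $n$-connected fibres. For $n=\infty$ it is an equivalence.

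Theorem D is in the spirit of the homotopy calculus of fractions [DK]. The difficulty is that fillers need not be functorial in the cocorner. We get around this by observing that the hypothesis passes to double categories of corners, which allows an induction on $n$ over all $X$ at once.

## 2. Preliminaries

A map of spaces is *$n$-connected*, or *$n$-truncated*, if all its fibres are. Every space is $(-2)$-connected, and $(-1)$-connected means nonempty. We use the following standard facts.

**(S1)** The $n$-connected and $n$-truncated maps form an orthogonal factorization system [Lu, §5.2.8]. In particular, $n$-connected maps are closed under colimits and retracts. If $f$ and $gf$ are $n$-connected, so is $g$. If $g$ and $gf$ are $n$-truncated, so is $f$. An $n$-connected map induces an equivalence on $n$-truncations. If $S$ is $n$-connected and $n\geq-1$, then a map $S\to T$ is $(n-1)$-connected if and only if $T$ is $n$-connected.

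**(S2)** (Quillen's Theorem A.) Let $\mathcal A\to\mathcal B$ be a functor. If all the spaces $|b/\mathcal A|$ are $n$-connected, then so is the map $|\mathcal A|\to|\mathcal B|$. Indeed, it is the colimit of the maps $|b/\mathcal A|\to *$. The same holds with $\mathcal A/b$.

**(S3)** Let $L$ be left adjoint to the Rezk nerve of ∞-categories. It preserves finite products and realizations, and $K_0\to LK$ is essentially surjective. It preserves the mapping spaces of a Segal space [Re]. A Segal space $C$ amounts to the ∞-category $LC$ together with the essentially surjective map $C_0\to (LC)^\simeq$ [AF]. For every simplicial space $K$,
$$\operatorname{Map}(K,C)\simeq\operatorname{Map}(LK,LC)\times_{\operatorname{Map}(K_0,(LC)^\simeq)}\operatorname{Map}(K_0,C_0).\tag{2}$$
Let $\delta^*$ be the diagonal of bisimplicial spaces, with right adjoint $\delta_*$. Then $\operatorname{Gr}=L\delta^*$, so $\operatorname{Gr}$ preserves finite products and realizations.

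**(S4)** A map of Segal spaces $S'\to S$ is a *left fibration* if $S'^{\Delta^1}\simeq S'\times_SS^{\Delta^1}$ via the source. Equivalently, $S'_k\simeq S'_0\times_{S_0}S_k$ via the first vertex, for all $k$. The coslice $\{x\}\times_SS^{\Delta^1}\to S$ is a left fibration [Ra]. Right fibrations are dual.

**(S5)** Colimits of spaces are stable under pullback. If a map $F\to B$ of bisimplicial spaces has cartesian naturality squares, then $F_{0,0}\simeq B_{0,0}\times_{|B|}|F|$ [Lu, §6.1.3].

Double Segal spaces include the representables and are closed under limits and exponentials. In fibre products, $X^{I^v}$ and $X^{I^h}$ map to the left by the source and to the right by the target.

Call a map $A\to B$ of double Segal spaces a *v-fibration* if $A^{I^v}\simeq A\times_BB^{I^v}$, that is, if every $A_{\bullet,q}\to B_{\bullet,q}$ is a left fibration. Call it an *h-fibration* if $A^{I^h}\simeq B^{I^h}\times_BA$. Both classes are stable under pullback. A map between two v-fibrations over the same base is a v-fibration. By (S4), the target map
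$$x{\downarrow}A:=\{x\}\times_AA^{I^v}\longrightarrow A$$
is a v-fibration.

Transposing and reversing both directions exchanges v- and h-fibrations, and preserves $\llcorner$ and $\urcorner$. We call this symmetry *duality*.

Let $\operatorname{el}Z$ be the ∞-category of cells $\sigma:\Delta^{p,q}\to Z$. Let $W$ be the class of its morphisms that preserve the last vertex. The next lemma is the bisimplicial form of a well-known fact.

**Lemma 2.1.** There is a natural last-vertex functor $\lambda:\operatorname{el}Z\to\operatorname{Gr}Z$, and it is the localization at $W$.

*Proof.* For $Z=\Delta^{p,q}$, the last-vertex functor has the fully faithful right adjoint $(i,j)\mapsto(\{0,\dots,i\},\{0,\dots,j\})$. It inverts $W$, and the unit lies in $W$. So it is the localization at $W$.

Both $\operatorname{Gr}$ and $\operatorname{el}$ preserve colimits, the latter because unstraightening is a weighted colimit [GHN]. This defines $\lambda$ in general. A functor on $\operatorname{el}Z$ inverts $W$ if and only if its restriction to every $\operatorname{el}\Delta^{p,q}$ does, so the claim passes to colimits. ∎

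Restriction along a localization does not change limits or colimits [Ci, §7.1].

**Lemma 2.2.** For $Z\to X$ and $I\in\{I^v,I^h\}$, the inclusion of constant paths $i:Z\to Z\times_XX^I$ becomes a left adjoint under $\operatorname{Gr}$.

*Proof.* The projection $r$ satisfies $ri=1$. The map $\min:I\times I\to I$ gives an $I$-homotopy from $ir$ to $1$. It becomes constant after precomposition with $i$, and after postcomposition with $r$. Since $\operatorname{Gr}$ preserves products, it gives the counit of an adjunction. ∎

**Lemma 2.3.** A v-fibration or h-fibration $A\to B$ induces an equivalence from $\operatorname{Fill}_A$ of any cocorner to $\operatorname{Fill}_B$ of its image.

*Proof.* For a v-fibration,
$$A^\square\simeq A^{I^h}\times_{B^{I^h}}B^\square,\qquad A^\urcorner=A^{I^h}\times_AA^{I^v}\simeq A^{I^h}\times_{B^{I^h}}B^\urcorner .$$
Hence $A^\square\simeq A^\urcorner\times_{B^\urcorner}B^\square$. The other case is dual. ∎

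**Lemma 2.4.** For a cocorner $a\xrightarrow{g}b\xrightarrow{v}d$ in $X$, the restriction $\operatorname{Fill}(g,v)\to\operatorname{Cnr}(a,d)$ is both a v-fibration and an h-fibration.

*Proof.* Put $H=X^{I^h}\times_X\{d\}$. The map $\operatorname{Cnr}(a,d)\to H$ is a pullback of $a{\downarrow}X\to X$, so it is a v-fibration. The map
$$g{\downarrow}(X^{I^h})\longrightarrow X^{I^h}\times_X(b{\downarrow}X)$$
is a map of v-fibrations over $X^{I^h}$, so it is a v-fibration. Its pullback along $\{v\}\to b{\downarrow}X$ is $\operatorname{Fill}(g,v)\to H$. Thus the restriction is a map of v-fibrations over $H$. The other assertion is dual. ∎

## 3. The corner formula

Fix a double Segal space $X$ and an object $a$. Put
$$V=a{\downarrow}X,\qquad Y=V\times_XX^{I^h}.$$
So $Y$ consists of the corners starting at $a$, and it maps to $X$ by the endpoint. We have $\operatorname{Gr}(\llcorner)=[2]$. Evaluation followed by restriction to the long edge therefore gives a functor $\operatorname{Gr}Y\to(\operatorname{Gr}X)_{a/}$ over $\operatorname{Gr}X$. For any bisimplicial space $Z$ over $X$, we obtain a natural map
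$$\kappa_Z:\ \Phi(Z):=|Y\times_XZ|\longrightarrow\Psi(Z):=\bigl|(\operatorname{Gr}X)_{a/}\times_{\operatorname{Gr}X}\operatorname{Gr}Z\bigr|.$$
Theorem D is the case $Z=\{b\}$ of the following statement.

**Theorem 3.1.** If every $|\operatorname{Fill}(g,v)|$ is $n$-connected, then $\kappa_Z$ is $n$-connected for all $a$ and $Z$.

The functor $\Phi$ preserves colimits by (S5). By Lemma 2.1,
$$\Psi(Z)\simeq\operatorname*{colim}_{\operatorname{Gr}Z}\operatorname{Map}_{\operatorname{Gr}X}(a,-)\simeq\operatorname*{colim}_{\sigma\in\operatorname{el}Z}\operatorname{Map}_{\operatorname{Gr}X}(a,\lambda\sigma).$$
So $\Psi$ is the colimit-preserving extension of $\lambda^*\operatorname{Map}(a,-)$. By (S1), it suffices to treat representable $Z$. We may therefore regard $\Phi$ and $\Psi$ as functors from $\operatorname{el}X$ to spaces.

**Lemma 3.2.** The map $\kappa:\Phi\to\Psi$ is initial among maps from $\Phi$ to functors that invert $W$.

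*Proof.* Such a functor has the form $\lambda^*Q$, with $Q$ defined on $\operatorname{Gr}X$. By the pointwise formula, $\Phi$ is the left Kan extension of the terminal functor along $\operatorname{el}Y\to\operatorname{el}X$. Hence
$$\operatorname{Map}(\Phi,\lambda^*Q)\simeq\lim_{\operatorname{el}Y}\lambda^*Q\simeq\lim_{\operatorname{Gr}Y}Q.$$
By Lemma 2.2, both functors $*\to\operatorname{Gr}V\to\operatorname{Gr}Y$ are left adjoints. So the identity corner is initial in $\operatorname{Gr}Y$, and evaluation there identifies the limit with $Q(a)$.

By the Yoneda lemma, evaluation at $1_a$ identifies $\operatorname{Map}(\Psi,\lambda^*Q)$ with $Q(a)$. Since $\kappa$ sends the identity corner to $1_a$, precomposition with $\kappa$ is an equivalence. ∎

*Proof of Theorem 3.1.* The case $n=-2$ is vacuous, and the case $n=\infty$ follows from the finite cases. Let $n\ge-1$ be finite, and assume the theorem for $n-1$ and all double Segal spaces.

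Fix a cell $\sigma:\Delta^{p,q}\to X$. In Steps 1 and 2 we show that $\Phi$ sends the inclusion of its last vertex to an $n$-connected map.

**Step 1: the inclusion of the last column induces an equivalence on $\Phi$.**

Fix a vertical degree $k$ and put $S=X_{k,\bullet}$. Then $(Y\times_X\Delta^{p,q})_{k,\bullet}$ is a disjoint union, indexed by the maps $[k]\to[p]$, of Segal spaces
$$V_{k,\bullet}\times_SS^{\Delta^1}\times_S\Delta^q .$$
In one summand, write $s_0\to\dots\to s_q$ for the chain $\Delta^q\to S$, and $s_{jq}:s_j\to s_q$ for its composites. An object is a tuple $(t,j,\varphi:\bar t\to s_j)$, where $\bar t$ is the image of $t$ in $S$. The space of maps from this object to $(t',q,\varphi')$ is
$$\operatorname{Map}(t,t')\times_{\operatorname{Map}_S(\bar t,s_q)}\{s_{jq}\varphi\}.$$
Therefore $(t,j,\varphi)\to(t,q,s_{jq}\varphi)$ is a reflection into the full part lying over $q$. By (S3), the inclusion of this part becomes a right adjoint under $L$, so it is an equivalence on realizations. Taking the colimit over $k$ proves the claim.

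**Step 2: the case of a column.**

Let $\sigma:\Delta^{p,0}\to X$ be a vertical chain $b_0\to\dots\to b_p$. Put
$$H=X^{I^h}\times_X\Delta^{p,0},\qquad X'=V\times_XH=Y\times_X\Delta^{p,0},$$
and let $Z'$ be the fibre of $X'$ over the vertex $p$. We must show that $|Z'|\to|X'|$ is $n$-connected.

The map $X'\to H$ is a pullback of $V\to X$, so it is a v-fibration. The source map $H\to X$ is an h-fibration, because in each vertical degree it is a disjoint union of slices. By Lemma 2.3, all the spaces $|\operatorname{Fill}_{X'}|$ are $n$-connected. Thus the induction hypothesis applies to $X'$.

Let $y=(a\xrightarrow{u}z\xrightarrow{g}b_i,\ i)$ be an object of $X'$. Applying the induction hypothesis to $X'$, $y$ and $Z'$ gives an $(n-1)$-connected map
$$\bigl|(y{\downarrow}X')\times_{X'}X'^{I^h}\times_{X'}Z'\bigr|\longrightarrow|y/\operatorname{Gr}Z'|,\tag{3}$$
where the comma category is taken in $\operatorname{Gr}X'$.

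We compute the source of (3). Both evaluation maps $(\Delta^{p,0})^{I^h}\to\Delta^{p,0}$ are the same isomorphism, so $X'^{I^h}\times_{X'}Z'\simeq Z'^{I^h}$. The source is therefore $|F\times_{Z'}Z'^{I^h}|$, where
$$F=(y{\downarrow}X')\times_{\Delta^{p,0}}\{p\}.$$
By Lemma 2.2 it is equivalent to $|F|$.

Since $X'\to H$ is a v-fibration,
$$y{\downarrow}X'\simeq(g,i){\downarrow}H\simeq\bigl(g{\downarrow}(X^{I^h})\bigr)\times_{b_i\downarrow X}(i{\downarrow}\Delta^{p,0}).$$
The fibre of $i{\downarrow}\Delta^{p,0}$ over $p$ is a point. It maps to the composite $v:b_i\to b_p$. Hence
$$F\simeq\operatorname{Fill}_X(g,v).$$

So the source of (3) is $n$-connected, and by (S1) its target is too. Every object of $\operatorname{Gr}X'$ comes from some $y$. By (S2), $|Z'|\to|X'|$ is $n$-connected.

**Step 3: conclusion.**

Factor $\kappa$ pointwise as $\Phi\xrightarrow{j}Q\xrightarrow{\pi}\Psi$, with $j$ $n$-connected and $\pi$ $n$-truncated. Let $b\to\sigma$ be the inclusion of a last vertex. By Steps 1 and 2, $\Phi(b)\to\Phi(\sigma)$ is $n$-connected. Also $\Psi(b)\to\Psi(\sigma)$ is an equivalence. By the cancellation rules in (S1), $Q(b)\to Q(\sigma)$ is both $n$-connected and $n$-truncated, hence an equivalence. By two-out-of-three, $Q$ inverts $W$.

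Lemma 3.2 now gives a map $s:\Psi\to Q$ under $\Phi$, and shows that $\pi s\simeq1$ under $\Phi$. So $\kappa$ is a retract of $j$, and is $n$-connected. ∎

## 4. Gluing

Let $C$ be a triple. We make $\operatorname{Fact}(f)$ into a triple by declaring a morphism to be in $E$ or $M$ when its underlying morphism in $C$ is.

**Lemma 4.1.**

(a) Composition gives a map from $\operatorname{Cnr}_{\mathbb DC}(a,d)$ to the constant bisimplicial space $\operatorname{Map}_C(a,d)$. Its fibre over $f$ is $\mathbb D\operatorname{Fact}(f)$.

(b) $\operatorname{Fill}_{\mathbb DC}(g,v)$ is its fibre over $vg$. In particular, $\operatorname{Sq}(g,v;u,h)$ is the space of paths $vg\simeq hu$.

(c) For a morphism $\theta$ of $\operatorname{Fact}(f)$, we have an equivalence of triples $\operatorname{Fact}_{\operatorname{Fact}(f)}(\theta)\simeq\operatorname{Fact}_C(\theta)$.

*Proof.* Suppose first that $E$ and $M$ contain all morphisms, so that $\mathbb DC=\delta_*C$. The functor $\delta_*$ preserves limits and constant objects, and $(\delta_*C)^K\simeq\delta_*(C^{\delta^*K})$. Now (a) follows from $\delta^*\llcorner=\Lambda^2_1$ and $C^{\Lambda^2_1}\simeq C^{\Delta^2}$. Part (b) follows from $\delta^*\square=\Delta^2\cup_{\Delta^1}\Delta^2$.

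In general, passing to $\mathbb DC\subseteq\delta_*C$ imposes the same two conditions in (a) and (b). Each corner must be an $(E,M)$-factorization, and the grid of middle objects must have columns in $E$ and rows in $M$. These conditions define $\mathbb D\operatorname{Fact}(f)\subseteq\delta_*(C_f)$.

For (c), the middle-object map $C_f\to C$ is a composite of left and right fibrations. It therefore induces $(C_f)_\theta\simeq C_\theta$. An $(E,M)$-factorization of $\theta$ has its middle object in $\operatorname{Fact}(f)$, because $E$ and $M$ are closed under composition. ∎

For any map $\delta^*X\to C$, the composite
$$|\operatorname{Cnr}_X(a,d)|\xrightarrow{\kappa}\operatorname{Map}_{\operatorname{Gr}X}(a,d)\to\operatorname{Map}_C(a,d)\tag{4}$$
is the realization of $\operatorname{Cnr}_X(a,d)\to\operatorname{Cnr}_{\delta_*C}(a,d)\to\operatorname{Map}_C(a,d)$. Indeed, both maps are given by restriction to the long edge.

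Say that $C$ has *property $P_k$* if every $|\mathbb D\operatorname{Fact}(f)|$ is $k$-connected.

**Proposition 4.2.** Let $-2\le k\le\infty$.

(a) If $C$ has $P_k$, then $\varepsilon:\operatorname{Gr}\mathbb DC\to LC$ is essentially surjective and $k$-connected on mapping spaces.

(b) $C$ has $P_k$ if and only if every $|\operatorname{Fact}(f)|$ is $k$-connected.

*Proof.* (a) Essential surjectivity is clear. Take $X=\mathbb DC$ in (4). The first map is $k$-connected by Lemma 4.1(b) and Theorem D. The composite is $k$-connected by Lemma 4.1(a) and (S5). Hence so is the second map.

(b) It suffices to treat finite $k$. We use induction, the case $k=-2$ being trivial. By the induction hypothesis, either of the two conditions for $k+1$ implies $P_k$. So assume $P_k$.

For an object $a$, part (a) gives a $k$-connected map
$$*\simeq\operatorname*{colim}_{x\in\operatorname{Gr}\mathbb DC}\operatorname{Map}(a,x)\longrightarrow\operatorname*{colim}_{x\in\operatorname{Gr}\mathbb DC}\operatorname{Map}_{LC}(\varepsilon a,\varepsilon x)\simeq|\varepsilon a/\operatorname{Gr}\mathbb DC|.$$
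Its target is thus $(k+1)$-connected. By (S2), $|\mathbb DC|\to|C|$ is $(k+1)$-connected.

By Lemma 4.1(c), each triple $\operatorname{Fact}(f)$ also has $P_k$. The previous paragraph, applied to this triple, shows that
$$|\mathbb D\operatorname{Fact}(f)|\longrightarrow|\operatorname{Fact}(f)|$$
is $(k+1)$-connected. So one of these spaces is $(k+1)$-connected if and only if the other is. ∎

Theorem C is the case $k=\infty$.

## 5. Proof of Theorem A

### Full faithfulness

Let $C,C'$ be $n$-factorization systems. The map $\delta^*\mathbb DC\to C$ is an equivalence in degree 0. By Proposition 4.2, it becomes an equivalence after applying $L$ and $n$-truncating all mapping spaces. Since $C'$ has $n$-truncated mapping spaces, (2) gives
$$\operatorname{Map}(C,C')\simeq\operatorname{Map}(\delta^*\mathbb DC,C')\simeq\operatorname{Map}(\mathbb DC,\delta_*C').$$
A map of Segal spaces $C\to C'$ preserves both classes exactly when the corresponding map factors through the subobject $\mathbb DC'\subseteq\delta_*C'$. This proves full faithfulness.

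### Necessity of the axioms

For $X=\mathbb DC$, axiom (A1) follows from Lemma 4.1(b) and Proposition 4.2(b). Spaces of squares are path spaces in $n$-truncated spaces, which gives (A2). The maps in (A3) are concatenations with a fixed path, so they are equivalences. The spaces in (A4) are nonempty fibres of the monomorphisms $E\to C_1$ and $M\to C_1$, so they are contractible.

### Sufficiency of the axioms

Let $X$ satisfy (A1)–(A4). Let $C$ be the Segal space with $C_0=X_{0,0}$ for which $LC$ is obtained from $\operatorname{Gr}X$ by $n$-truncating mapping spaces. By (2) there is a map $\eta:X\to\delta_*C$ that is the identity on objects. By Theorem D, the composite (4),
$$\rho:|\operatorname{Cnr}(a,d)|\to\operatorname{Map}_C(a,d),$$
is $n$-connected.

**Claim 1.** The fibre of $|\operatorname{Fill}(g,v)|\to|\operatorname{Cnr}(a,d)|$ over a corner $(u,h)$ is $\operatorname{Sq}(g,v;u,h)$.

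For a $(p,q)$-cell $\tau$ of $\operatorname{Cnr}(a,d)$, let $F_\tau$ be the fibre of $\operatorname{Fill}(g,v)_{p,q}$ over it. By Lemma 2.4, restriction from $\tau$ to its top right vertex is an equivalence on these fibres. If $\tau$ is a vertical or horizontal arrow, restriction to its other endpoint is then a pasting map from (A3). So it is an equivalence too.

Any vertex of a grid is connected to the top right vertex by vertical and horizontal arrows. By two-out-of-three, $F_\tau\to F_x$ is an equivalence for every vertex $x$ of $\tau$. It follows that every bisimplicial operator induces equivalences on fibres. Now (S5) proves the claim.

**Claim 2.** The map $\eta$ identifies $\operatorname{Sq}(g,v;u,h)$ with the space of paths $vg\simeq hu$ in $\operatorname{Map}_C(a,d)$.

By Lemma 4.1(b) for $\delta_*C$, the map $\eta$ induces a map
$$\varphi:|\operatorname{Fill}(g,v)|\longrightarrow\rho^{-1}(vg)$$
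over $|\operatorname{Cnr}(a,d)|$. Its source and target are $n$-connected, so $\varphi$ is $(n-1)$-connected.

Both spaces are also $(n-1)$-truncated over $|\operatorname{Cnr}(a,d)|$. For the source this follows from Claim 1 and (A2). For the target it holds because $\operatorname{Map}_C(a,d)$ is $n$-truncated. So $\varphi$ is $(n-1)$-truncated, and hence an equivalence. (For $n=\infty$, both spaces are simply contractible.) Taking fibres over $(u,h)$ proves the claim.

By Claim 2, the first space in (A4) is the fibre of $X_{1,0}\to C_1$ over $\eta(v)$. So this map is a monomorphism, and likewise so is $X_{0,1}\to C_1$. Their images $E$ and $M$ make $C$ into a triple.

The map $\eta:X\to\mathbb DC$ is an equivalence in bidegrees $(0,0)$, $(1,0)$ and $(0,1)$ by construction, and in bidegree $(1,1)$ by Claim 2. By the Segal conditions it is an equivalence.

Finally, the fibres of $\rho$ are the spaces $|\mathbb D\operatorname{Fact}(f)|$. So $C$ has $P_n$, and it is an $n$-factorization system by Proposition 4.2(b). ∎

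If $n=0$ and $X$ is discrete, the Segal space $C$ just constructed is discrete. Thus Theorem A restricts to strict categories and strict double categories.

## 6. Weak factorization systems

A triple is a *weak factorization system* if every morphism has an $(E,M)$-factorization, $E$ is the class of maps with the left lifting property against $M$, and $M$ is the class of maps with the right lifting property against $E$. Lifts are only required to exist. In such a system, $\operatorname{Fact}(f)$ is nonempty and has a morphism from any object to any other, so it is connected.

**Proposition 6.1.** Let $C$ be a triple in which every $|\operatorname{Fact}(f)|$ is 0-connected. Then $C$ is a weak factorization system if and only if $\mathbb DC$ satisfies (W4) and (W5).

*Proof.* We first show that (W4) holds if and only if $E$ lifts against $M$. By Lemma 4.1(b) and (c), (W4) says that for each cocorner, $\operatorname{Fact}(vg)$ has a morphism from any object to any other. This follows from lifting.

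Conversely, assume (W4). We claim that every morphism $\theta:x\to y$ in any $\operatorname{Fact}(f)$ admits some morphism $y\to x$. By factoring $\theta$ and using duality, we may assume that $\theta\in E$. Write $x=(e,m)$ and $y=(\theta e,m')$. These are the images of $(1,m)$ and $(\theta,m')$ under the functor $\operatorname{Fact}(m)\to\operatorname{Fact}(f)$ given by precomposition with $e$. So (W4) for the cocorner $(m,1)$ proves the claim. By connectedness, $\operatorname{Fact}(f)$ has a morphism from any object to any other.

A lifting problem of $e\in E$ against $m\in M$ is a pair of objects $(e,s)$ and $(t,m)$ of some $C_f$. A solution is a morphism from the first to the second. Factor $s\simeq m_2e_2$ and $t\simeq m_1e_1$. Then there are morphisms
$$(e,s)\xrightarrow{e_2}(e_2e,m_2)\longrightarrow(e_1,mm_1)\xrightarrow{m_1}(t,m),$$
the middle one because its endpoints lie in $\operatorname{Fact}(f)$. So $E$ lifts against $M$.

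Now assume lifting, and let $f\simeq me$ be an $(E,M)$-factorization. By the usual retract argument, $f$ has the left lifting property against $M$ if and only if there is an $s$ with
$$ms\simeq1,\qquad sme\simeq e.\tag{5}$$
Indeed, lifting $f$ against $m$ gives such an $s$, and such an $s$ makes $f$ a retract of $e$.

Given any $s$, choose factorizations $s\simeq m'e'$ and $e'm\simeq m''e''$. The second factorization and the two relations (5) are exactly the three hypotheses in the first half of (W5). Its conclusion says that $f\in E$. So the first half of (W5) holds if and only if $E$ contains every map with the left lifting property against $M$. The second half is dual. ∎

*Proof of Theorem B(i).* Apply Theorem A with $n=0$ to strict objects. Then (W1) is (A2) together with (A4). Given (W1), axiom (W3) is (A3). Axioms (W2) and (W4) imply (A1), and (A1) implies (W2). Proposition 6.1 finishes the proof. ∎

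For part (ii) we need criteria for contractibility. The arguments for (a) and (b) below adapt classical ones from model category theory; compare [Hi, Chapters 14–15].

**Proposition 6.2.** Let $C$ be a triple on an ∞-category in which every morphism has an $(E,M)$-factorization. All the spaces $|\operatorname{Fact}(f)|$ are contractible under any one of the following conditions or their duals.

(a) Pullbacks of maps in $M$ along arbitrary maps exist and lie in $M$.

(b) There is a functorial $(E,M)$-factorization.

(c) For every $f$, the wide subcategory $\operatorname{Fact}^E(f)$ of morphisms in $E$ is weakly contractible.

*Proof.* Let $f:a\to b$.

(a) By simplicial approximation, it suffices to show that every functor $z:P\to\operatorname{Fact}(f)$ from a finite poset is null-homotopic on classifying spaces. Working in $C_{/b}$, we construct a transformation $z\to z'$ with components in $E$ and with the following property. For all upward closed subsets $U\subseteq U'$ of $P$, the limits of $z'$ over $U$ and $U'$ exist, and $\lim_{U'}z'\to\lim_Uz'$ lies in $M$.

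We use induction on the size of $P$. Choose a minimal element $i$, and suppose that $z'$ has been constructed on $P\setminus\{i\}$. An $(E,M)$-factorization
$$z_i\to z'_i\to\lim_{P_{>i}}z'$$
extends the diagram and the transformation to $P$. For upward closed $U$ containing $i$,
$$\lim_Uz'\simeq\Bigl(\lim_{U\setminus\{i\}}z'\Bigr)\times_{\lim_{P_{>i}}z'}z'_i.$$
This pullback exists by hypothesis. The required property follows because $M$ is closed under pullback and composition.

Taking $U=\emptyset$ and $U'=P_{\ge j}$ shows that $z'_j\to b$ lies in $M$. So $z'$ is a diagram in $\operatorname{Fact}(f)$. Likewise $\lim_Pz'\to b$ lies in $M$. An $(E,M)$-factorization $a\to w\to\lim_Pz'$ therefore gives an object $w$ of $\operatorname{Fact}(f)$. The transformations $z\to z'\leftarrow\operatorname{const}_w$ give the null-homotopy.

(b) For $z\in\operatorname{Fact}(f)$, let $a\to Qz\to z$ be the functorial factorization of $a\to z$. Then $Qz$ lies in $\operatorname{Fact}(f)$. Let $Qb$ be the functorial factorization of $f$. The natural maps $z\leftarrow Qz\to Qb$ contract $|\operatorname{Fact}(f)|$.

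(c) Let $K_z$ be the comma category of $\operatorname{Fact}^E(f)\to\operatorname{Fact}(f)$ over $z$. Its objects are the factorizations $a\to y\to z$ of $a\to z$ with $a\to y$ in $E$ and $y\to b$ in $M$. Its morphisms are those in $E$. It contains $\operatorname{Fact}^E(a\to z)$ as a full subcategory. For $y\in K_z$,
$$y/\operatorname{Fact}^E(a\to z)\simeq\operatorname{Fact}^E(y\to z),$$
which is weakly contractible. By (S2), $K_z$ is weakly contractible. By (S2) again, so is $\operatorname{Fact}(f)$. ∎

Categories of compactifications are usually formed with morphisms in only one of the two classes. Part (c) shows that Theorem C also applies with that convention.

**Example 6.3 (contractibility cannot be dropped).** Let $S$ be the $(2,1)$-category of spans of finite sets, with its orthogonal factorization system of backward and forward maps. These classes form a weak factorization system on the homotopy category $hS$ [St, §2]. Regard both $S$ and $hS$ as ∞-categories.

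Backward maps, forward maps and composites of cocorners are all jointly monic spans, so they have no nontrivial automorphisms. By Lemma 4.1(b), $\mathbb DS\to\mathbb D(hS)$ is an equivalence on objects, arrows and squares. It is therefore an equivalence. But $S\to hS$ is not an equivalence, because the span $*\leftarrow\{1,2\}\to*$ has a nontrivial automorphism. So $\mathbb D$ is not even conservative on all weak factorization systems on ∞-categories.

*Proof of Theorem B(ii).* Combine Theorem A for $n=\infty$ with Proposition 6.1. In a weak factorization system, $E$ contains all invertible morphisms. Hence $C$ is complete if and only if $(\mathbb DC)_{\bullet,0}$ is complete.

The class $M$ is stable under pullback, and $E$ is stable under pushout. So Proposition 6.2 gives the stated sufficient conditions for contractibility. The last assertion is Example 6.3. ∎

## 7. Two applications

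**Model categories.** Both weak factorization systems of a model category satisfy Proposition 6.2(a). So the underlying category is the homotopy codescent object $\operatorname{Gr}\mathbb DC$ of the double category of cofibrations and trivial fibrations. The same holds for trivial cofibrations and fibrations.

Such double categories need not be crossed. For injections and surjections of sets, an opcartesian filler of the cocorner $\emptyset=\emptyset\to*$ would be an initial object among nonempty sets and injections, and there is none.

**Crossed double categories.** Let $X$ be a strict double category whose right-side functor $X_{\bullet,1}\to X_{\bullet,0}$ is an opfibration. The last-vertex functor $X_{\bullet,q+1}\to X_{\bullet,0}$ is a composite of pullbacks of this functor, so it is an opfibration too.

The category $\operatorname{Fill}(g,v)_{\bullet,q}$ consists of the lifts of $v$ starting at the row $(1,\dots,1,g)$. The opcartesian lift is an initial object of it. So $|\operatorname{Fill}(g,v)|$ is contractible, and Theorem D gives
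$$\operatorname{Map}_{\operatorname{Gr}X}(a,b)\simeq|\operatorname{Cnr}(a,b)|.$$

Weber and Štěpán describe the codescent object $h\operatorname{Gr}X$ by corners when, in addition, opcartesian squares are closed under horizontal composition and include the horizontal identities. The formula above needs neither assumption, and it determines the whole mapping space.
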